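\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vv}{\mathbf{v}}
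\newcommand{\reg}{\mathrm{reg}}

\title[Subvarieties of singular symplectic varieties]{Subvarieties of general deformations of singular moduli spaces of sheaves on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Verbitsky proved that a very general deformation of a moduli space $M(\vv)$ of sheaves on a K3 surface, with $\vv$ primitive, has no proper subvariety of positive dimension. The corresponding statement for the singular spaces $M(m\vv)$ would be that every such subvariety lies in the singular locus. We show that this is false for every $\vv$ with $\vv^2\geq 4$ and infinitely many $m$. In particular, a general manifold of $\mathrm{K3}^{[n]}$ type with $n\geq 3$ maps finitely onto a proper subvariety of a deformation of some $M(m\vv)$ which meets the smooth locus. The subvarieties come from Lagrangian self-correspondences of K3 surfaces, the simplest of which is given by the flex lines of a quartic.
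\end{abstract}

\maketitle

\section*{Statement of Results}

Let $S$ be a complex projective K3 surface and $\vv$ a primitive Mukai vector with $\vv^2=N>0$. For a general polarization, the moduli space $M(m\vv)$ of semistable sheaves is a symplectic variety of dimension $m^2N+2$. Up to locally trivial deformation it depends only on $m$ and $N$ \cite{KLS,PR1}. A compact K\"ahler symplectic variety in this deformation class will be said to be \emph{of type $(m,N)$}. The varieties of type $(1,2n-2)$ are the manifolds of $\mathrm{K3}^{[n]}$ type, and those with $m\geq2$ are singular.

Most of these varieties are not projective, and a basic problem is to determine which subvarieties survive on a general one. In the smooth case none do:

\begin{theorem}[Verbitsky \cite{Vhilb}]\label{verb}
A very general manifold of type $(1,N)$ has no proper subvariety of positive dimension.
\end{theorem}

For $m\geq 2$ the strata of the singular locus persist in every locally trivial deformation. On $M(m\vv)$ they parametrize direct sums of sheaves, and the deepest one is a copy of $M(\vv)$. One is therefore led to ask whether Theorem \ref{verb} holds away from these strata: on a general variety of type $(m,N)$, does every proper subvariety of positive dimension lie in the singular locus?

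Our main result is a negative answer. Call a variety of type $(m,N)$ \emph{general} if the Hodge structure on $H^2$ is Mumford--Tate general and $H^{2,0}\oplus H^{0,2}$ contains no nonzero rational class. This excludes countably many proper real analytic subsets of the period domain.

\begin{theorem}\label{main}
For every even $N\geq 4$ there is an integer $a\geq 2$ with the following property. For all $j\geq1$ and every general variety $Y$ of type $(aj,N)$, there are a variety $Z$ of type $(j,N)$ and a finite morphism
\[g:Z\to Y\]
whose image meets the smooth locus of $Y$. Every general $Z$ of type $(j,N)$ occurs in this way. For $N=4$ one can take $a=26$.
\end{theorem}

Each K\"ahler class on $Y$ determines a hyperk\"ahler metric on the smooth locus. A subvariety is \emph{absolutely trianalytic} if, for all of these metrics, its general tangent spaces are quaternionic. The images in Theorem \ref{main} have this property, and for $j=1$ we obtain:

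\begin{corollary}\label{cor}
For $n\geq3$, a general manifold of $\mathrm{K3}^{[n]}$ type maps finitely onto an absolutely trianalytic subvariety of a variety of type $(a,2n-2)$, $a\geq2$, not contained in the singular locus. In particular, a general variety of type $(26,4)$ contains an absolutely trianalytic sixfold which meets the smooth locus.
\end{corollary}

The maps $g$ are deformations of explicit maps between moduli spaces of sheaves supported on curves. If $S$ is a quartic, let $\Gamma$ be the surface of lines meeting $S$ in a divisor $3x+y$, with its two projections to $S$. We pull a sheaf back to $\Gamma$, twist it by a square root of the canonical bundle, and push it forward. The resulting map of moduli spaces multiplies the Beauville--Bogomolov form by $36$ on all of $H^2$, and this forces it to deform in every direction. For $N\geq6$ we find a replacement for $\Gamma$ using the second extremal contraction of the Hilbert square $S^{[2]}$. Our construction does not cover $N=2$.

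Trianalytic subvarieties were introduced by Verbitsky \cite{Vtri}, and the use of Wirtinger's inequality to detect them is his. Kaledin and Verbitsky \cite{KV} observed that the analog of Theorem \ref{verb} fails for generalized Kummer varieties, because of the fixed locus of an involution acting trivially on $H^2$. Soldatenkov and Verbitsky \cite{SV} studied absolutely trianalytic subvarieties of O'Grady's manifolds. The deepest stratum of a variety of type $(m,N)$ was studied by Onorati, Perego and Rapagnetta \cite{OPR}. We know of no earlier example, for any $(m,N)$, of a proper positive-dimensional subvariety of a general member meeting the smooth locus. The correspondences we use are special cases of Voisin's $K$-correspondences \cite{Voisin}. The twist by a square root of the canonical bundle is familiar from the quantization of Lagrangian submanifolds \cite{DS}, although no quantization enters the proofs.

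\subsection*{Outline}
Section \ref{background} collects what we need about the singular moduli spaces, their deformations and their Ricci-flat metrics. Section \ref{corr} introduces balanced correspondences and constructs one in each degree $N\geq4$. In Section \ref{moduli} we show that they induce finite morphisms of moduli spaces. In Section \ref{general} we deform these morphisms and prove Theorem \ref{main}.

\section{Singular moduli spaces and their metrics}\label{background}

From now on $S$ is a K3 surface with $\Pic(S)=\Z H$ and $H^2=N\geq4$. The ample generator $H$ is very ample, and $S$ has no nontrivial automorphism \cite[Chapters 2 and 15]{Huy}. We write $\sigma_S$ for a holomorphic two-form and $T=H^\perp\subset H^2(S,\Q)$ for the transcendental Hodge structure, which is irreducible. The Mukai pairing is given by $(r,c,s)^2=c^2-2rs$. We take $\vv=(0,H,0)$, so that
\[\vv^\perp_\Q=\{(r,t,s)\mid r,s\in\Q,\ t\in T\}.\]

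\subsection{}\label{spaces}
Let $M_m=M(m\vv)$. It parametrizes one-dimensional sheaves with Euler characteristic $0$ and support in $|mH|$. (Tensoring with $H$ makes the Euler characteristic nonzero, as some references require.) It is a normal, locally factorial, projective symplectic variety. Its smooth locus is the stable locus, and its singular locus has codimension at least $4$ \cite{KLS,PR1}. The support map $M_m\to|mH|$ is surjective, and its general fiber is a Jacobian.

\subsection{}\label{lambda}
A flat family $\mathcal{E}$ on $B\times S$ and a class $x\in\vv^\perp$, viewed in topological $K$-theory, determine
\[\lambda_{\mathcal{E}}(x)=-c_1\big(R\mathrm{pr}_{B*}(\mathcal{E}\otimes x^\vee)\big)\in H^2(B,\Q).\]
By \cite{PR2}, restriction from $H^2(M_m,\Q)$ to the stable locus is injective. Moreover there is a Hodge isometry
\[\lambda_m:\vv^\perp\to \big(H^2(M_m,\Z),q\big)\]
which on the stable locus is $\lambda_{\mathcal{E}}$ for a quasiuniversal family, divided by its similitude. Here $q$ is the Beauville--Bogomolov form. On any variety of type $(m,N)$ and dimension $2n$ it satisfies the Fujiki relation $\alpha^{2n}=c\,q(\alpha)^n$, with $c>0$.

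\subsection{}\label{ample}
The Picard number of $M_m$ is two. The class $e=\lambda_m(0,0,-1)$ is the pullback of the hyperplane class of $|mH|$, and $\lambda_m(1,0,0)$ restricts to the theta polarization on the Jacobians. Any ample class is therefore $\lambda_m(r,0,s)$ with $r>0$. Adding multiples of $e$, we see that $\lambda_m(1,0,-c)$ is ample for $c\gg0$.

A prime divisor which does not dominate $|mH|$ is numerically a positive multiple of $e$, so it maps onto a divisor. Hence the preimage in $M_m$ of a subset of codimension at least $2$ of $|mH|$ has codimension at least $2$.

\subsection{}\label{def}
Let $Y=M_m$. By Namikawa \cite[\S2]{Nam1}, \cite{Nam2}, the Kuranishi space $\Def(Y)$ is smooth and all deformations of $Y$ are locally trivial. Furthermore, restriction identifies deformations of $Y$ over an Artin ring with deformations of the complex manifold $Y^\reg$. There are no infinitesimal automorphisms. The symplectic form gives an isomorphism
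\[H^{1,1}(Y)\cong H^1(Y^\reg,T_{Y^\reg})=T_0\Def(Y),\]
the period map is a local isomorphism, and the K\"ahler classes form an open cone in $H^{1,1}(Y,\R)$ \cite{BL}. In particular $\dim\Def(Y)=21$.

\subsection{}\label{torelli}
Fix a connected component of the moduli space of marked varieties of type $(m,N)$. By \cite[Theorem 1.1]{BL}, its monodromy group has finite index in $O(\vv^\perp)$, and its period map is bijective over Mumford--Tate general points. By Verbitsky's application of Ratner's theorem \cite{Verg}, the orbit of a period under a finite index subgroup is dense whenever $H^{2,0}\oplus H^{0,2}$ contains no nonzero rational class. Consequently, \emph{every general variety of type $(m,N)$ occurs as a fiber over every nonempty open subset of $\Def(M_m)$.}

\subsection{}\label{metric}
Let $Y$ be of type $(m,N)$ and dimension $2n$, and let $\alpha$ be a K\"ahler class. We always scale the symplectic form $\sigma$ so that $q(\re\sigma)=q(\alpha)$. By \cite{EGZ,Paun}, the class $\alpha$ contains a unique closed positive current $\omega$ with bounded local potentials such that
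\begin{equation}\label{MA}
\omega^{2n}=(\re\sigma)^{2n},
\end{equation}
and $\omega$ is a smooth K\"ahler form on $Y^\reg$. Products of currents with bounded potentials put no mass on proper analytic subsets, and $\sigma$ extends to any resolution. Intersection numbers involving $\omega$, $\sigma$, $\bar\sigma$, or their pullbacks, may therefore be computed by integrating over a dense Zariski open set.

The triple $(\omega,\re\sigma,\im\sigma)$ is a hyperk\"ahler structure on $Y^\reg$. We recall why. At any point there is a unitary coframe in which $\sigma=\sum a_i\,dz_{2i-1}\wedge dz_{2i}$ with $a_i>0$, and then
\[(\omega+t\re\sigma)^{2n}=\prod_{i=1}^n(1+t^2a_i^2)\,\omega^{2n}.\]
By the Fujiki relation, the mean value of $\sum a_i^2$ is $n$. By \eqref{MA}, $\prod a_i^2=1$ everywhere. The inequality of arithmetic and geometric means now forces $a_i=1$ for all $i$. Thus the three closed forms define an almost hyperhermitian structure, which is hyperk\"ahler by \cite[Lemma 6.8]{Hitchin}.

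The twistor family of $Y^\reg$ is a holomorphic family over $\P^1$ \cite{HKLR}. Its Kodaira--Spencer class at the given complex structure is a nonzero multiple of $\alpha$, under the identification in \ref{def}. None of this requires the metric to be complete.

\subsection{}
We will use Verbitsky's criterion \cite{Vtri} in the following form.

\begin{lemma}\label{wirtinger}
Let $Z$ and $Y$ be of types $(j,N)$ and $(m,N)$, with $\dim Z=2n$. Let $g:Z\dashrightarrow Y$ be a meromorphic map which restricts to a morphism $Z^\circ\to Y^\reg$ on a dense Zariski open set $Z^\circ\subset Z^\reg$. Let $\tilde g:G\to Y$ be the projection from its normalized graph. Suppose that
\[\psi:H^2(Y,\Q)\to H^2(Z,\Q)\]
is an isomorphism of Hodge structures which multiplies $q$ by a positive constant and agrees with $g^*$ on $Z^\circ$. Then for every K\"ahler class $\alpha$ on $Y$,
\[(\tilde g^*\alpha)^{2n}\geq(\psi\alpha)^{2n}.\]
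If equality holds, then $g|_{Z^\circ}$ is an immersion with quaternionic tangent spaces, and $(g^*\omega)^{2n}=(g^*\re\sigma)^{2n}$ on $Z^\circ$.
\end{lemma}

\begin{proof}
The form $g^*\sigma$ extends holomorphically to a resolution of $G$, so it is a multiple of the symplectic form of $Z$. A nonzero holomorphic form on a compact K\"ahler manifold has nonzero class on every dense Zariski open set. Hence the class of $g^*\sigma$ on $Z$ is $\psi[\sigma]\neq0$, and $g|_{Z^\circ}$ is an immersion.

Wirtinger's inequality for the K\"ahler form $\re\sigma$ gives $(g^*\re\sigma)^{2n}\leq(g^*\omega)^{2n}$ pointwise on $Z^\circ$, with equality exactly where the tangent space is quaternionic. The right side integrates to $(\tilde g^*\alpha)^{2n}$. The left side integrates to $(\psi[\re\sigma])^{2n}$, which is $(\psi\alpha)^{2n}$ by the Fujiki relation on $Z$.
\end{proof}

\section{Balanced correspondences}\label{corr}

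\begin{definition}\label{balanced}
A \emph{balanced correspondence} on $S$ consists of an integral projective local complete intersection surface $\Gamma$, two finite morphisms $p,p':\Gamma\to S$ of degrees $d,d'$, and a line bundle $\Theta$ on $\Gamma$, such that:
\begin{itemize}
\item[(i)] $(p,p'):\Gamma\to S\times S$ is birational onto its image, and $p\neq p'$;
\item[(ii)] $p'^*\sigma_S=\mu\,p^*\sigma_S$ on $\Gamma^\reg$, for some $\mu\in\Q$;
\item[(iii)] $\Theta^{\otimes2}\cong\omega_\Gamma$ and $\chi(\Theta)=d+d'$.
\end{itemize}
Its \emph{weight} is the integer $a$ defined by $p'_*p^*H=aH$.
\end{definition}

Integrating $\sigma_S\wedge\bar\sigma_S$ gives $d'=\mu^2d$. Since $aN=p^*H\cdot p'^*H$, the Hodge index theorem gives $a^2\geq dd'$. If $a=1$, then $\Gamma$ is the graph of a nontrivial automorphism of $S$, and there is none. Thus $a\geq2$. Note also that $p$ and $p'$ are flat, as $\Gamma$ is Cohen--Macaulay.

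\begin{example}\label{flex}
Let $S=\{f=0\}\subset\P^3$ be a very general quartic. Let $\Gamma$ be the variety of flags $x\in\ell$ such that the line $\ell$ meets $S$ in $3x+y$ for some $y$, and set $p(x,\ell)=x$ and $p'(x,\ell)=y$.

On the flag variety, let $U_1\subset U_2$ be the tautological bundles, $Q=U_2/U_1$, $h=-c_1(U_1)$ and $u=-c_1(Q)$. The canonical class is $-5h-3u$, and
\[h^4=0,\qquad h^3+h^2u+hu^2+u^3=0,\qquad h^3u^2=1.\]
The surface $\Gamma$ is the zero locus of a general section of a globally generated bundle with Chern roots $4h$, $3h+u$, $2h+2u$. It is therefore smooth with $K_\Gamma=4h$, and on $\Gamma$ we have
\[h^2=8,\qquad hu=24,\qquad u^2=-8.\]
The second fundamental form of a general quartic vanishes nowhere, so $p$ is a finite double cover. Its ramification curve is smooth and lies in the ample class $4h$. Hence both this curve and $\Gamma$ are irreducible, and $p_*\O_\Gamma=\O_S\oplus\O_S(-4H)$.

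As $S$ contains no line, $f$ induces a surjection $U_2\to Q^{-3}$ on $\Gamma$, whose kernel is the point $y$. Thus $p'$ is a morphism and $h':=p'^*H=h+4u$. We find
\[h'^2=72=18\cdot4,\qquad hh'=104=26\cdot4.\]
The cycles $3x+y$ are all rationally equivalent on $S$, so $p'^*\sigma_S=-3p^*\sigma_S$ by Mumford's theorem. A curve contracted by $p'$ would therefore be the ramification curve of $p$, which is impossible since $hh'>0$. So $p'$ is finite of degree $18$. A general pair $(x,y)$ determines $\ell$, which gives (i). Finally $\Theta=p^*\O_S(2H)$ satisfies
\[\chi(\Theta)=\chi(\O_S(2H))+\chi(\O_S(-2H))=20=2+18.\]
Hence $\Gamma$ is balanced of weight $26$.
\end{example}

In higher degree we use the Hilbert square $F=S^{[2]}$. Write
\[H^2(F,\Z)=H^2(S,\Z)\oplus\Z\delta,\qquad q(\delta)=-2,\]
where $2\delta$ is the class of the divisor $\Delta$ of nonreduced subschemes. We use $q$ to view curve classes in $H^2(F,\Q)$. For $x\in S$, let $W_x\cong\Bl_xS$ be the surface of subschemes containing $x$. On $W_x$, classes in $H^2(S,\Z)$ restrict to their pullbacks, and $\delta$ restricts to the exceptional curve.

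\begin{lemma}\label{double}
Let $L\to F$ be a Lagrangian immersion of a smooth connected projective surface, birational onto its image. Suppose that:
\begin{itemize}
\item[(a)] $K_L+\delta$ is divisible by $2$ in $H^2(L,\Z)$;
\item[(b)] no curve of $L$ maps into any $W_x$;
\item[(c)] $L$ does not map into $\Delta$, and either $p_g(L)=0$ or $\Delta|_L$ has a reduced component.
\end{itemize}
Then $S$ has a balanced correspondence.
\end{lemma}

\begin{proof}
Let $\beta:X\to S\times S$ be the blowup of the diagonal, $D$ its exceptional divisor, and $b:X\to F$ the double cover, so that $b^*\delta=D$. Put $\Gamma=L\times_FX$. This is the double cover of $L$ branched along $\Delta|_L$, and so it is a reduced local complete intersection. By (b) its two projections to $S$ are finite, and by symmetry they have the same degree $d$. If $\Gamma$ were reducible, then $L$ would dominate $S$ and $\Delta|_L$ would be twice a divisor, contrary to (c). Conditions (i) and (ii) of Definition \ref{balanced} now hold, with $\mu=-1$.

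By (a) there is a line bundle $A$ on $L$ with $A^{\otimes2}\cong\omega_L(\delta)$. Its pullback $\Theta$ is a square root of $\omega_\Gamma$, and $\chi(\Theta)=\chi(A)+\chi(A(-\delta))$. The exact sequences
\[0\to T_X\to b^*T_F\to\O_D(2D)\to0,\]
\[0\to T_X\to\beta^*T_{S\times S}\to\O_D(-D)\to0\]
give $b^*\ch_2(T_F)=\beta^*\ch_2(T_{S\times S})+3D^2$. The normal bundle of $L$ is $\Omega_L$, so $\ch_2(T_F)|_L=2\ch_2(T_L)$. Integrating over $\Gamma$, we obtain
\[4\ch_2(T_L)=-48d+6(\delta|_L)^2.\]
By Riemann--Roch,
\[\chi(A)=\chi(A(-\delta))=-\tfrac1{12}\ch_2(T_L)+\tfrac18(\delta|_L)^2=d,\]
and hence $\chi(\Theta)=2d$.
\end{proof}

The Mori cone of $F$ has two extremal rays, the first of which is contracted by the Hilbert--Chow morphism. By Hassett--Tschinkel \cite{HT} and Bayer--Macr\`i \cite[Theorems 1.5 and 5.7, \S8, \S13]{BM}, the second is generated by a curve class $R$ of one of four kinds:
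\begin{enumerate}
\item $q(R)=0$, and $R$ is contracted by a Lagrangian fibration $F\to\P^2$;
\item $q(R)=-\frac52$, and $R$ is a line in a Lagrangian plane;
\item $q(R)=-2$, and $R$ is the fiber of a divisor $\Sigma\subset F$ which is a $\P^1$-bundle $\pi:\Sigma\to S'$ over a K3 surface, with $[\Sigma]=R$;
\item $q(R)=-\frac12$, and $R$ is the fiber of the Hilbert--Chow morphism for an isomorphism $F\cong S'^{[2]}$, where $S'$ is a K3 surface.
\end{enumerate}

\begin{proposition}\label{exist}
If $N\geq6$, then $S$ has a balanced correspondence.
\end{proposition}

\begin{proof}
We first check that
\begin{equation}\label{ray}
\text{no curve in any $W_x$ has class on the ray of $R$.}
\end{equation}
The exceptional curve of $W_x$ lies on the first ray. Any other irreducible curve is the strict transform of a curve in some $|cH|$ with multiplicity $k$ at $x$. Its class is $cH-\frac k2\delta$, of square $c^2N-k^2/2$. This is positive for $k\leq3$ because $N\geq6$. It is positive for $k\geq4$ because $k(k-1)\leq c^2N+2$ by the genus formula. Since $q(R)\leq0$, this proves \eqref{ray}.

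We now produce a surface $L$ as in Lemma \ref{double} in each of the four cases.

\emph{Case} (1). The fibration is defined by a multiple of $f=H-s\delta$, where $N=2s^2$ and $s$ is a positive integer. Let $L$ be a general fiber. Its curves lie on the ray of $R$, so (b) follows from \eqref{ray}. Restriction to $L$ kills $f$. It also kills $T$, because $T$ is irreducible and $L$ is Lagrangian. Hence it kills $f^\perp=T\oplus\Q f$, and it does not kill $\delta$. So $\Delta$ dominates $\P^2$, and (c) follows from generic smoothness. Choose $z\in H^2(S,\Z)$ with $z\cdot H=1$. Then $\delta-2sz\in f^\perp$, so $\delta|_L=2s\,z|_L$. As $L$ is an abelian surface, this gives (a).

\emph{Case} (2). Let $L$ be the plane. Again (b) follows from \eqref{ray}. A plane cannot lie in the $\P^1$-bundle $\Delta\to S$, so (c) holds. If $\delta\cdot R$ were even, then $R$ would lie in $H^2(F,\Z)$ and $q(R)$ would be an integer. So $\delta\cdot R$ is odd, which is (a).

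\emph{Case} (3). Let $L=\pi^{-1}(\gamma)$, where $\gamma\subset S'$ is a general curve in a large even multiple of an ample class. This ruled surface is Lagrangian and satisfies (c). The class $K_\Sigma+\delta$ has even degree on the fibers of $\pi$, because $R\in H^2(F,\Z)$. Modulo $2$ it is therefore pulled back from $S'$, and so it vanishes modulo $2$ on $L$. Adjunction gives (a).

For (b), we claim that $W_x\not\subset\Sigma$. If $\alpha\in H^2(F,\Q)$ is orthogonal to $R$, then $\alpha|_\Sigma=\pi^*\bar\alpha$. The Fujiki relation gives $\alpha^2\Sigma^2=q(\alpha)q(\Sigma)$, that is, $\bar\alpha^2=q(\alpha)$. So if $W_x\subset\Sigma$, then $\alpha^2\cdot W_x$ is proportional to $q(\alpha)$ on $R^\perp$. On the other hand, for $\alpha=z+k\delta$ with $z\in H^2(S,\Q)$ we have
\[\alpha^2\cdot W_x=q(\alpha)+k^2.\]
Since $R^\perp$ contains both $T$ and a class with $k\neq0$, this is a contradiction. The intersections $W_x\cap\Sigma$ therefore form a bounded family of curves. By \eqref{ray} none of their components is a fiber of $\pi$, and none maps onto $\gamma$ once $\deg\gamma$ is large. This is (b).

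\emph{Case} (4). Let $X'$ be the blowup of the diagonal of $S'\times S'$, with projections $\pi_1,\pi_2$, and let $2\delta'$ be the branch class of $X'\to F$. For general very ample curves $\gamma_1,\gamma_2\subset S'$, set
\[L=\pi_1^{-1}(\gamma_1)\cap\pi_2^{-1}(\gamma_2).\]
This is the blowup of $\gamma_1\times\gamma_2$ at its points on the diagonal. The map $L\to F$ is Lagrangian and birational onto its image. It is also an immersion. Indeed, near an exceptional curve we may take $\gamma_1,\gamma_2$ to be coordinate axes, and the pair $\{(z,0),(0,zw)\}$ has sum $(z,zw)$ and direction $[1:-w]$.

We have $K_L=\pi_1^*K_{\gamma_1}+\pi_2^*K_{\gamma_2}+\delta'$. Both $\delta/2$ and $\delta'/2$ generate the discriminant group $\Z/2$ of $H^2(F,\Z)$. So $\delta+\delta'$ is divisible by $2$, and (a) holds. The preimage of $\Delta$ in $X'$ is reduced, so $\Delta|_L$ is reduced by Bertini's theorem. It is nonempty because $\delta\cdot R$ is odd, as in Case (2). This gives (c).

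It remains to arrange (b). Let $W'_x\subset X'$ be the preimage of $W_x$, a surface. By \eqref{ray} it contains no curve contracted by both $\pi_1$ and $\pi_2$, and in particular no fiber of either. So $\pi_1$ is nonconstant on each component of $W'_x$. Likewise, the fibers of $\pi_2|_{W'_x}$ have dimension at most one, and $\pi_1$ is nonconstant on each curve in them. All these components and curves form a bounded family. Choose $\gamma_1$ of degree larger than that of any curve arising as the $\pi_1$-image of one of them. Then for every $x$ the set $W'_x\cap\pi_1^{-1}(\gamma_1)$ has dimension at most one, and $\pi_2$ contracts no curve in it. These curves again form a bounded family, so none of them maps into $\gamma_2$ if $\deg\gamma_2$ is large.
\end{proof}

To apply a correspondence to stable sheaves, we need to know that it preserves integral curves outside codimension two.

\begin{lemma}\label{codim}
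Let $\Gamma$ be a balanced correspondence, and suppose that $N\geq6$ or that $\Gamma$ is as in Example \ref{flex}. Let $j\geq1$. For all $C\in|jH|$ outside a closed subset of codimension at least $2$, the curves $C$ and $\tilde C=p^{-1}(C)$ are integral, and $p'$ maps $\tilde C$ birationally onto its image.
\end{lemma}

\begin{proof}
Embed $S\subset\P^n$ by $|jH|$. Then $n\geq3$, the degree of $S$ is $j^2N=2n-2$, and $S$ contains no line.

\emph{Integrality.} Let $B\subset S$ be a reduced curve outside which $p$ is \'etale. It suffices to treat the members $C$ of a general pencil. Each of them is of one of the following kinds:
\begin{itemize}
\item smooth and transverse to $B$;
\item transverse to $B$, with a single node, which is not on $B$;
\item smooth, and transverse to $B$ except for one simple tangency;
\item general among the curves through a singular point of $B$.
\end{itemize}
In each case $C$ is integral and $\tilde C$ is reduced, so we need only prove that $\tilde C$ is irreducible. For this we may replace $\Gamma$ by its normalization. In the last case Bertini's theorem applies, since projection from a point is generically finite on $S$.

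In the other cases $\tilde C$ lies in the smooth locus of $\Gamma$. Suppose $\tilde C=C_1+C_2$, where $C_1$ has degree $k$ over $C$ and $0<k\leq d/2$. By the Hodge index theorem,
\[C_1\cdot C_2=kj^2N-C_1^2\geq kj^2N\left(1-\frac kd\right)\geq\frac{kj^2N}{2}.\]
But $C_1$ and $C_2$ can meet only above the node or the tangency. Above a node, $C_1$ has $2k$ branches, so $C_1\cdot C_2\leq2k$. Above a tangency, $\tilde C$ has local equations $w^r=z^2$. When such a germ is reducible, its two branches have degree $r/2$ over $C$ and meet with multiplicity $r/2$. So in that case $C_1\cdot C_2\leq k$. Both bounds give a contradiction if $N\geq6$. In Example \ref{flex}, the curve $C$ meets the branch curve of the double cover $p$ transversally at some point, so $\tilde C$ is irreducible there too.

\emph{Birationality.} Choose a dense open set $U\subset S$ such that $p$ and $p'$ are \'etale on $p'^{-1}(U)$, and $p$ is injective on each fiber of $p'$ over $U$. Let $V$ be the smooth surface of ordered pairs of distinct points in such a fiber. Applying $p$ gives two \'etale maps $x,x':V\to S$, nowhere equal. By Definition \ref{balanced}(ii),
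\begin{equation}\label{equal}
x^*\sigma_S=x'^*\sigma_S.
\end{equation}
The incidence variety
\[I=\{(v,C)\in V\times|jH|\ :\ x(v),x'(v)\in C\}\]
is a $\P^{n-2}$-bundle over $V$, and so has pure dimension $n$. With finitely many exceptions, an integral $\tilde C$ on which $p'$ is not birational gives an infinite fiber of $I\to|jH|$. It is therefore enough to show that every component of $I$ dominates $|jH|$.

Suppose that the component over $V_1\subset V$ does not. We first show that the lines $\ell=\overline{xx'}$ parametrized by $V_1$ have a common point. They form a two-dimensional family, since $S$ contains no line. Lift $x,x'$ locally to $\C^{n+1}$. For a linear form $\phi$ vanishing on $\ell$, let
\[\eta(\phi)=\phi(dx),\qquad\eta'(\phi)=\phi(dx'),\]
which are cotangent vectors to $V_1$. The failure of dominance says that $\eta(\phi)\wedge\eta'(\phi)=0$ for all $\phi$. Hence the nonzero linear maps $\eta,\eta'$ are proportional, or they have the same one-dimensional image. In the second case $v\mapsto\ell$ is not an immersion, so at a general point we have $\eta'=c\eta$. The derivative of $o=x'-cx$ then lies in $\ell$. If the point $[o]\in\P^n$ moved, it would trace out a curve having the lines $\ell$ as its tangents, which is impossible for a two-dimensional family. So $[o]$ is constant.

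Let $S\dashrightarrow\bar S\subset\P^{n-1}$ be the projection from $[o]$. It has some degree $k\geq2$, and
\[n-2\leq\deg\bar S\leq\frac{2n-2}{k}.\]
Thus $k\leq4$ and $\deg\bar S\leq n-1$. A general hyperplane section of $\bar S$ then has geometric genus at most one, so a smooth model of $\bar S$ has no holomorphic two-form.

Call two local inverses of the projection equivalent if they pull $\sigma_S$ back to the same form. Monodromy permutes the equivalence classes transitively, and by \eqref{equal} they have at least two elements. There is more than one class, because the trace of $\sigma_S$ on $\bar S$ vanishes. So there are two classes of two elements each. Exchanging the elements of each class defines a nontrivial birational involution of $S$, which is a contradiction.
\end{proof}

\section{Moduli spaces of one-dimensional sheaves}\label{moduli}

Fix a balanced correspondence $\Gamma$ of weight $a$ as in Lemma \ref{codim}, and an integer $j\geq1$. Set
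\[Z=M_j,\qquad Y=M_{aj},\qquad 2n=\dim Z.\]
Consider the exact functor on coherent sheaves
\[\Phi(E)=p'_*(p^*E\otimes\Theta).\]
Condition (iii) of Definition \ref{balanced} makes all the Todd class corrections to $\Phi$ cancel. In the following statement, pullbacks and pushforwards in cohomology are computed on a resolution of $\Gamma$.

\begin{lemma}\label{action}
The functor $\Phi$ acts on Mukai vectors by $p'_*p^*$. In particular it sends $\vv$ to $a\vv$. The adjoint $\Psi=p_*p'^*$ acts on $\vv^\perp_\Q$ by
\[\Psi(r,t,s)=(dr,\ \mu d\,t,\ d's),\]
and so multiplies the Mukai pairing on $\vv^\perp$ by $dd'$.
\end{lemma}

\begin{proof}
The kernel of $\Phi$ is $\mathcal{K}=(p,p')_*\Theta$. By Riemann--Roch for local complete intersections \cite[Chapter 18]{Fulton},
\[\ch(\mathcal{K})\td(S\times S)=(p,p')_*\Big([\Gamma]+\big(c_1(\Theta)-\tfrac12c_1(\omega_\Gamma)\big)\cap[\Gamma]\Big)+\chi(\Theta)[\mathrm{pt}].\]
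The middle term vanishes. Since $\sqrt{\td(S)}=1+[\mathrm{pt}]$, the Mukai vector of $\mathcal{K}$ is
\[(p,p')_*[\Gamma]+\big(\chi(\Theta)-d-d'\big)[\mathrm{pt}]=(p,p')_*[\Gamma].\]
This proves the first statement.

The morphism of Hodge structures $p'^*-\mu p^*$ kills $\sigma_S$, hence all of $T$. So $\Psi$ is multiplication by $\mu d$ on $T$, and its action on $H^0$ and $H^4$ is clear. Finally $(\mu d)^2=dd'$.
\end{proof}

\begin{proposition}\label{morphism}
The assignment $E\mapsto\Phi(E)$ extends to a finite morphism $g:Z\to Y$ with $g^*\circ\lambda_{aj}=\lambda_j\circ\Psi$. There is an open set $Z^\circ\subset Z^\reg$, with complement of codimension at least $2$ in $Z$, such that $g(Z^\circ)\subset Y^\reg$.
\end{proposition}

\begin{proof}
Let $Z^\circ$ be the set of sheaves whose support $C$ lies outside the closed subset of Lemma \ref{codim}. Its complement has codimension at least $2$ by \ref{ample}. A sheaf $E\in Z^\circ$ is torsion-free of rank one on $C$. As $p$ is flat, $p^*E\otimes\Theta$ is torsion-free of rank one on $\tilde C$. So $\Phi(E)$ is torsion-free of rank one on the integral curve $p'(\tilde C)$, and is therefore stable. Its Mukai vector is $aj\vv$. Since $\Phi$ preserves flat families, we obtain a morphism $g:Z^\circ\to Y^\reg$.

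By Lemma \ref{action} and Grothendieck--Riemann--Roch, $\lambda_{\Phi(\mathcal{E})}(x)=\lambda_{\mathcal{E}}(\Psi x)$ for a quasiuniversal family $\mathcal{E}$ on $Z^\circ$. Hence
\[\psi=\lambda_j\circ\Psi\circ\lambda_{aj}^{-1}\]
agrees with $g^*$ on $Z^\circ$, and Lemma \ref{wirtinger} applies.

By \ref{ample}, for $c\gg0$ both
\[\alpha=\lambda_{aj}(1,0,-c)\quad\text{and}\quad\psi\alpha=\lambda_j(d,0,-d'c)\]
are ample. Let $\pi:G\to Z$ and $\tilde g:G\to Y$ be the projections from the normalized graph. The classes $A_1=\pi^*\psi\alpha$ and $A_2=\tilde g^*\alpha$ are nef, and their sum is ample.

The divisor $\pi_*A_2$ is Cartier because $Z$ is locally factorial. Its class is $\psi\alpha$, because $H^2(Z,\Q)\to H^2(Z^\circ,\Q)$ is injective by \ref{lambda}. So $A_1-A_2$ is the class of a $\pi$-exceptional divisor $D$, which is effective by the negativity lemma. Now
\[A_1^{2n}-A_2^{2n}=\sum_{i=0}^{2n-1}D\cdot A_1^iA_2^{2n-1-i}.\]
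Every term on the right is nonnegative. If $D\neq0$, then one of them is positive, as $A_1+A_2$ is ample. But the left side is at most zero by Lemma \ref{wirtinger}. Hence $D=0$, and $A_1=A_2$ is ample. Both $\pi$ and $\tilde g$ are then finite, and $\pi$ is an isomorphism since $Z$ is normal. The equality $g^*=\psi$ may be checked on $Z^\circ$, where we know it.
\end{proof}

\section{General deformations}\label{general}

We keep the notation of Section \ref{moduli}. By the theory of relative Douady spaces \cite{Pourcin}, there is a complex space $\mathcal{H}$ parametrizing triples
\[s\in\Def(Z),\qquad t\in\Def(Y),\qquad g':Z_s\to Y_t.\]
Let $o\in\mathcal{H}$ be the point given by $g$, and let $\tau:\mathcal{H}\to\Def(Y)$ be the projection. We replace $\mathcal{H}$ by a neighborhood of $o$ on which every $g'$ is finite, has image meeting the smooth locus, and induces the parallel transport of $g^*$ on $H^2$.

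The twistor families of \ref{metric} are defined only on the smooth loci, but this is enough to produce formal deformations of $g$.

\begin{lemma}\label{arcs}
Let $\alpha$ be a K\"ahler class on $Y$ such that $g^*\alpha$ is K\"ahler. Then there is a formal arc in $\mathcal{H}$ through $o$ whose image in $\Def(Y)$ has as tangent vector a nonzero multiple of $\alpha$.
\end{lemma}

\begin{proof}
Let $(\omega,\sigma)$ be the hyperk\"ahler structure on $Y^\reg$ attached to $\alpha$. Since $g^*$ multiplies $q$ by a constant, the form $g^*\sigma$ is correctly scaled for the class $g^*\alpha$. Let $(\omega_Z,g^*\sigma)$ be the resulting hyperk\"ahler structure on $Z^\reg$.

By Proposition \ref{morphism}, equality holds in Lemma \ref{wirtinger}. The current $g^*\omega$ has bounded local potentials and lies in the class $g^*\alpha$. It satisfies \eqref{MA} on $Z^\circ$, and hence on $Z$. By uniqueness, $g^*\omega=\omega_Z$. Thus $g|_{Z^\circ}$ is an isometric immersion which commutes with all the complex structures. It therefore induces a holomorphic map from the twistor family of $Z^\circ$ to that of $Y^\reg$.

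Restrict the twistor families of $Z^\reg$ and $Y^\reg$ to the infinitesimal neighborhood $\operatorname{Spec}\C[\epsilon]/(\epsilon^{k+1})$ of the given complex structure. By \ref{def}, they extend uniquely to flat deformations $Z_{(k)}$ of $Z$ and $Y_{(k)}$ of $Y$. Let $i:Z^\circ\to Z$ be the inclusion. The map of twistor families gives a homomorphism
\[g^{-1}\O_{Y_{(k)}}\to i_*i^{-1}\O_{Z_{(k)}}.\]
The target is $\O_{Z_{(k)}}$. For $k=0$ this holds because $Z$ is normal and $Z\smallsetminus Z^\circ$ has codimension at least $2$, and for all $k$ it follows by flatness and induction. We obtain compatible morphisms $Z_{(k)}\to Y_{(k)}$ extending $g$, that is, a formal arc in $\mathcal{H}$. Its tangent vector in $\Def(Y)$ is the Kodaira--Spencer class of the twistor family.
\end{proof}

\begin{proposition}\label{open}
The image of $\tau:\mathcal{H}\to\Def(Y)$ contains a nonempty open set.
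\end{proposition}

\begin{proof}
Formal arcs factor through the reduction of $\mathcal{H}$, so we may assume that $\mathcal{H}$ is reduced. Write $\tau=(t_1,\ldots,t_{21})$ in local coordinates centered at the origin of $\Def(Y)$. Let $\tilde{\mathcal{H}}\subset\mathcal{H}\times\P^{20}$ be the blowup of the ideal $(t_1,\ldots,t_{21})$.

Each arc of Lemma \ref{arcs} lifts to $\tilde{\mathcal{H}}$, so the fiber of $\tilde{\mathcal{H}}$ over $o$ contains the point $[\alpha]$. The admissible classes $\alpha$ form an open subset of $H^{1,1}(Y,\R)$, which is nonempty because it contains the ample classes. They are therefore Zariski dense, and the fiber over $o$ is all of $\P^{20}$.

It follows that on a resolution of $\tilde{\mathcal{H}}$, some component of the divisor $\tau=0$ dominates $\P^{20}$. Near a general point of this component, let $z$ be a local equation for it. The functions $z,t_2/t_1,\ldots,t_{21}/t_1$ have independent differentials there, and $t_1$ is a unit times a positive power of $z$. Hence
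\[dt_1\wedge d(t_2/t_1)\wedge\cdots\wedge d(t_{21}/t_1)\]
does not vanish identically. So the map from the resolution to $\Def(Y)$ is a submersion at some point.
\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
Take $S$ very general of degree $N$. Example \ref{flex} for $N=4$, and Proposition \ref{exist} for $N\geq6$, provide a balanced correspondence. Its weight $a\geq2$ does not depend on $j$, and equals $26$ when $N=4$.

By Proposition \ref{open}, there is a nonempty open subset of $\Def(M_{aj})$ over which every fiber $Y_t$ receives a finite morphism $g':Z_s\to Y_t$ from a variety of type $(j,N)$, with image meeting the smooth locus. By \ref{torelli}, every general variety of type $(aj,N)$ is such a fiber.

The period of $Z_s$ is the image under $\Psi$ of the period of $Y_t$. By Lemma \ref{action}, $\Psi$ is an automorphism of the period domain. So the points $s$ which occur also fill out an open subset of $\Def(M_j)$, and by \ref{torelli} every general variety of type $(j,N)$ occurs as $Z_s$.

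Finally, $g'^*$ multiplies $q$ by $dd'$. Equality therefore holds in Lemma \ref{wirtinger} for every K\"ahler class on $Y_t$, and the image of $g'$ is absolutely trianalytic.
\end{proof}

\begin{remark}
The condition $\chi(\Theta)=d+d'$ is what allows $g$ to leave the locus of Lagrangian fibrations. If instead $\chi(\Theta)=d+d'+\varepsilon$, then the proof of Lemma \ref{action} gives
\[\Psi(r,t,s)^2=dd'\,(r,t,s)^2-2\varepsilon d\,r^2.\]
For $\varepsilon\neq0$, a period is then sent to a period only if $r=0$, that is, only if the class $e$ of \ref{ample} remains algebraic.
\end{remark}

\begin{remark}
In Example \ref{flex} we have $\Psi(r,t,s)=(2r,-6t,18s)$. So $\frac16g^*$ is a rational Hodge isometry from $H^2(Y)$ to $H^2(Z)$ which is not integral. By contrast, restriction from $Y$ to its deepest stratum is a multiple of an integral Hodge isometry \cite{OPR}.
\end{remark}

For $N=2$, the Lagrangian plane in $S^{[2]}$ yields only the graph of the covering involution of the double plane $S$, which has weight one. For $N\geq4$ we have no reason to think that the weights found here are the smallest possible.

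\begin{question}
For which $(m,N)$ does a general variety of type $(m,N)$ contain a proper positive-dimensional subvariety meeting the smooth locus? Does this ever happen for $N=2$, or for $m=2$?
\end{question}

\begin{thebibliography}{HKLR87}

\bibitem[BL22]{BL} B. Bakker and C. Lehn, \emph{The global moduli theory of symplectic varieties}, J. Reine Angew. Math. \textbf{790} (2022).

\bibitem[BM14]{BM} A. Bayer and E. Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. \textbf{198} (2014).

\bibitem[DS07]{DS} A. D'Agnolo and P. Schapira, \emph{Quantization of complex Lagrangian submanifolds}, Adv. Math. \textbf{213} (2007).

\bibitem[EGZ09]{EGZ} P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Singular K\"ahler--Einstein metrics}, J. Amer. Math. Soc. \textbf{22} (2009).

\bibitem[Ful98]{Fulton} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

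\bibitem[HT09]{HT} B. Hassett and Y. Tschinkel, \emph{Moving and ample cones of holomorphic symplectic fourfolds}, Geom. Funct. Anal. \textbf{19} (2009).

\bibitem[Hit87]{Hitchin} N. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. \textbf{55} (1987).

\bibitem[HKLR87]{HKLR} N. Hitchin, A. Karlhede, U. Lindstr\"om and M. Ro\v{c}ek, \emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. \textbf{108} (1987).

\bibitem[Huy16]{Huy} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[KLS06]{KLS} D. Kaledin, M. Lehn and Ch. Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. \textbf{164} (2006).

\bibitem[KV98]{KV} D. Kaledin and M. Verbitsky, \emph{Partial resolutions of Hilbert type, Dynkin diagrams, and generalized Kummer varieties}, arXiv:math/9812078.

\bibitem[Nam01]{Nam1} Y. Namikawa, \emph{Deformation theory of singular symplectic $n$-folds}, Math. Ann. \textbf{319} (2001).

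\bibitem[Nam06]{Nam2} Y. Namikawa, \emph{On deformations of $\Q$-factorial symplectic varieties}, J. Reine Angew. Math. \textbf{599} (2006).

\bibitem[OPR24]{OPR} C. Onorati, A. Perego and A. Rapagnetta, \emph{Locally trivial monodromy of moduli spaces of sheaves on K3 surfaces}, Trans. Amer. Math. Soc. \textbf{377} (2024).

\bibitem[P\u{a}u08]{Paun} M. P\u{a}un, \emph{Regularity properties of the degenerate Monge--Amp\`ere equations on compact K\"ahler manifolds}, Chinese Ann. Math. Ser. B \textbf{29} (2008).

\bibitem[PR23]{PR1} A. Perego and A. Rapagnetta, \emph{Irreducible symplectic varieties from moduli spaces of sheaves on K3 and Abelian surfaces}, Algebr. Geom. \textbf{10} (2023).

\bibitem[PR24]{PR2} A. Perego and A. Rapagnetta, \emph{The second integral cohomology of moduli spaces of sheaves on K3 and Abelian surfaces}, Adv. Math. \textbf{440} (2024).

\bibitem[Pou69]{Pourcin} G. Pourcin, \emph{Th\'eor\`eme de Douady au-dessus de $S$}, Ann. Scuola Norm. Sup. Pisa \textbf{23} (1969).

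\bibitem[SV15]{SV} A. Soldatenkov and M. Verbitsky, \emph{$k$-symplectic structures and absolutely trianalytic subvarieties in hyperk\"ahler manifolds}, J. Geom. Phys. \textbf{92} (2015).

\bibitem[Ver95]{Vtri} M. Verbitsky, \emph{Tri-analytic subvarieties of hyperk\"ahler manifolds}, Geom. Funct. Anal. \textbf{5} (1995).

\bibitem[Ver98]{Vhilb} M. Verbitsky, \emph{Trianalytic subvarieties of the Hilbert scheme of points on a K3 surface}, Geom. Funct. Anal. \textbf{8} (1998).

\bibitem[Ver15]{Verg} M. Verbitsky, \emph{Ergodic complex structures on hyperk\"ahler manifolds}, Acta Math. \textbf{215} (2015); erratum, arXiv:1708.05802.

\bibitem[Voi04]{Voisin} C. Voisin, \emph{Intrinsic pseudo-volume forms and $K$-correspondences}, The Fano Conference, Univ. Torino, 2004.

\end{thebibliography}

\end{document}
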